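\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathscr P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\GL}{\mathrm{GL}}

\title{Compact induction for elementary locally compact groups}
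\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every cuspidal irreducible representation of an elementary totally disconnected locally compact group is induced from a compact open subgroup, and that the inducing pair is unique up to conjugation and induction in stages. The same holds for integrable representations and for open points of the reduced dual. The formal degree of an arbitrary discrete series is shown to be the infimum of $\dim\sigma/\mathrm{vol}(K)$ over its $K$-types $\sigma$, where $K$ runs over the compact open subgroups. The infimum is attained for solvable linear groups over local fields, and whenever compact open subgroups have bounded volume. In general it is not: we construct a discrete series which is not induced from any open locally elliptic subgroup.
\end{abstract}

\tableofcontents

\section{Introduction}
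\subsection{Main results}
Let $G$ be a second countable locally compact group with left Haar measure $\mu$, and let $\widehat G_r$ be its reduced dual. A \emph{discrete series} of $G$ is an irreducible subrepresentation of $L^2(G)$. When $G$ is a reductive group over a non-archimedean local field, it was a long-standing conjecture that every irreducible supercuspidal representation is induced from an open subgroup which is compact modulo the center. Proofs have recently been given by Nie \cite{Nie} and by Yu--Yu \cite{YY}. The statement makes sense for every totally disconnected group, but these proofs rely on the Bruhat--Tits building. Our aim is to prove it for the elementary groups, for which no such geometry is available.

Following Wesolek \cite{Wes}, the class of \emph{elementary} groups is the smallest class of second countable totally disconnected locally compact groups which contains the profinite and the discrete ones, and is closed under extensions and under countable increasing unions of open subgroups. It contains every such group which is solvable, or has a solvable open subgroup, or is residually discrete. It contains no non-discrete compactly generated topologically simple group.

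To state the first result, fix a closed normal subgroup $R$ of $G$ such that $G/R$ is elementary. The main case is $R=\{1\}$. Let $\K$ be the set of open subgroups $K\supset R$ with $K/R$ compact. An \emph{inducing pair} is a pair $(K,\sigma)$, where $K\in\K$ and $\sigma$ is an open point of $\widehat K_r$ such that the unitary induction $\Ind_K^G\sigma$ is irreducible. If $R$ is compact, then so is $K$, and every irreducible representation of $K$ is an open point. Let $\approx$ be the equivalence relation on inducing pairs generated by $G$-conjugation and by
\[(K,\sigma)\approx(K',\Ind_K^{K'}\sigma)\qquad\text{for }K\subset K'\text{ in }\K .\]

\begin{theorem}\label{main}
The map $(K,\sigma)\mapsto\Ind_K^G\sigma$ induces a bijection from the set of $\approx$-classes of inducing pairs onto the set of open points of $\widehat G_r$.
\end{theorem}

This is proved as Theorem \ref{open points}. It applies, for instance, to every second countable solvable locally compact group, with $R$ the identity component. The proof replaces representations by minimal projections in the group von Neumann algebra, and moves these into smaller and smaller open subgroups. The groups that occur along the way need be neither of type I nor compactly generated.

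For totally disconnected groups we deduce the compact induction theorem, together with the fact that integrability already forces cuspidality.

\begin{theorem}\label{main2}
Let $G$ be totally disconnected and unimodular, and let $Z$ be a closed central subgroup with $G/Z$ elementary. For an irreducible unitary representation $\pi$ of $G$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\pi$ is induced from a finite-dimensional representation of an open subgroup $K\supset Z$ with $K/Z$ compact.
\item Some non-zero matrix coefficient of $\pi$ has compact support modulo $Z$.
\item Some non-zero matrix coefficient of $\pi$ is integrable modulo $Z$.
\end{enumerate}
If $Z=\{1\}$, they are also equivalent to $\pi$ being an open point of $\widehat G_r$.
\end{theorem}

The proof is in Section \ref{cuspidal}, where we also treat smooth representations. That integrable representations are open points of the reduced dual is classical, see \cite{DM,Val}. The new implications are those leading to (i).

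The next two results concern arbitrary discrete series. For an open subgroup $H$ of a unimodular group $G$, we write $d(\rho)$ for the formal degree of a discrete series $\rho$ of $H$ with respect to $\mu|_H$. Thus $d(\sigma)=\dim\sigma/\mu(K)$ for an irreducible representation $\sigma$ of a compact open subgroup $K$.

\begin{theorem}\label{main3}
Let $G$ be unimodular with $G/R$ elementary, and let $\pi$ be a discrete series of $G$. Then
\[d(\pi)=\inf\{d(\sigma)\mid K\in\K,\ \sigma\text{ a discrete series of }K\text{ contained in }\pi|_K\}.\]
The infimum is attained at $(K,\sigma)$ if and only if $\pi\cong\Ind_K^G\sigma$.
\end{theorem}

\begin{theorem}\label{main4}
Let $G$ be totally disconnected, and let $Z$ be a closed central subgroup with $G/Z$ elementary. Assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item The compact open subgroups of $G/Z$ have bounded Haar measure.
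\item There are a prime $p$ and an integer $M$ such that every compact open subgroup of $G/Z$ has an open normal pro-$p$ subgroup of index at most $M$.
\end{enumerate}
Then every irreducible unitary representation of $G$ which is square-integrable modulo $Z$ satisfies condition (i) of Theorem \ref{main2}. In particular, this holds if $G$ is a closed solvable subgroup of $\GL_n(F)$, for a non-archimedean local field $F$ of any characteristic, and $Z$ is the center of $G$.
\end{theorem}

Both theorems are proved in Section \ref{degrees}. The main step for (a) is a gap between formal degrees, Theorem \ref{gap}. The closest earlier result that we know is the theorem of Adler--Roche \cite{AR}, which extends work of van Dijk and Corwin. They prove compact induction for the discrete series of a class of groups containing the unipotent groups over non-archimedean local fields. Discreteness of the traces of minimal projections also plays a central role in the work of Houdayer--Morando \cite{HM} on groups acting on trees.

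Some hypothesis is needed in Theorem \ref{main4}, as an old example of Fell shows. His group is \emph{locally elliptic}, that is, an increasing union of compact open subgroups. One might therefore expect every discrete series of an elementary group to be induced from an open locally elliptic subgroup. We show in Section \ref{examples} that this is false.

\begin{theorem}\label{main5}
There is a unimodular elementary group with a discrete series which is not induced from any open locally elliptic subgroup.
\end{theorem}

\subsection{A question on non-elementary groups}
Theorem \ref{main} does not extend to all totally disconnected groups. The Steinberg representation of $\mathrm{PGL}_2(\mathbb Q_p)$ is an open point of the reduced dual, and it has no non-zero compactly supported coefficient. The implication (ii)$\Rightarrow$(i) of Theorem \ref{main2} may still hold in general.

\begin{question}\label{question}
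Let $G$ be a second countable unimodular totally disconnected locally compact group. Is every irreducible unitary representation of $G$ with a non-zero compactly supported coefficient induced from a compact open subgroup?
\end{question}

We settle this question for elementary groups only. Among non-elementary groups, the answer is positive for reductive groups with compact center \cite{Nie,YY} and for the automorphism group of a regular tree \cite{Ols}. For other groups acting on trees, see Weissman \cite{Wei} and Johnson--Weissman \cite{JW}. We also do not know whether the group in Theorem \ref{main5} can be taken to be compactly generated.

\subsection{Organization}
Section \ref{projections} studies minimal projections under passage to an open subgroup. Section \ref{elementary} sets up the transfinite induction. In Section \ref{description} we describe the open points of the reduced dual, and in Section \ref{degrees} we study formal degrees. Section \ref{examples} contains the examples.

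\section{Minimal projections and open subgroups}\label{projections}

In this section $G$ is any second countable locally compact group. Let $\lambda$ be its left regular representation, $\M(G)=\lambda(G)''$ its von Neumann algebra, and $\A(G)=C^*_r(G)\subset\M(G)$. For an open subgroup $H$ we have natural inclusions $\M(H)\subset\M(G)$ and $\A(H)\subset\A(G)$. There is a faithful normal conditional expectation $E_H:\M(G)\to\M(H)$ which kills $\lambda(g)$ for $g\notin H$, see \cite[Proposition 2.9]{HR}. On $L^1(G)$ it is restriction of functions, so $E_H(\A(G))=\A(H)$. We write $\sim_H$ and $\precsim_H$ for equivalence and subequivalence of projections in $\M(H)$.

\subsection{Discrete series}
Let $e$ be a minimal projection of $\M(G)$, with central support $z_e$. Then $z_e\M(G)\cong B(\HH_e)$ for a Hilbert space $\HH_e$, and $e$ has rank one. The resulting representation $\pi_e$ of $G$ on $\HH_e$ is a discrete series. This identifies equivalence classes of minimal projections with isomorphism classes of discrete series.

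If $f\in\M(G)$ is a projection with $fe\neq0$, then $fef$ is a multiple of a minimal projection equivalent to $e$. Since $\lambda(G)$ spans a weakly dense subspace of $\M(G)$, it follows that
\begin{equation}\label{subequivalence}
e\precsim_G f\iff\pi_e(f)\neq0\iff f\lambda(g)e\neq0\ \text{ for some }g\in G.
\end{equation}

\begin{lemma}\label{induction}
Let $H$ be an open subgroup, and let $f$ be a minimal projection of $\M(H)$, corresponding to the discrete series $\rho$ of $H$. Then $\Ind_H^G\rho$ is irreducible if and only if $f$ is minimal in $\M(G)$. In that case $\Ind_H^G\rho$ is the discrete series of $G$ attached to $f$.
\end{lemma}
\begin{proof}
Define a normal state $\varphi$ of $\M(H)$ by $fxf=\varphi(x)f$. As $E_H$ is faithful, the normal state $\varphi\circ E_H$ of $\M(G)$ has support $f$. The associated positive definite function on $G$ is the extension by zero of a diagonal coefficient of $\rho$. Hence its GNS representation is $\Ind_H^G\rho$. Finally, the GNS representation of a normal state is irreducible exactly when the support is a minimal projection, and it is then the representation attached to that projection.
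\end{proof}

\begin{lemma}\label{open}
The open points of $\widehat G_r$ are the representations $\pi_e$, where $e$ is a minimal projection of $\M(G)$ lying in $\A(G)$. For such an $e$ and an open subgroup $H$, every projection $f\in\M(H)$ with $f\sim_Ge$ lies in $\A(H)$.
\end{lemma}
\begin{proof}
An open point $\pi$ corresponds to a closed ideal $I\subset\A(G)$ with spectrum $\{\pi\}$. Since $I$ is separable, it is isomorphic to the algebra of compact operators on a Hilbert space \cite{Ros}. A rank one projection $e\in I$ satisfies $e\A(G)e=\C e$, so it is minimal in $\M(G)$. As $\pi_e(e)\neq 0$, we have $\pi_e=\pi$.

Conversely, let $e\in\A(G)$ be minimal in $\M(G)$. The closed ideal of $\A(G)$ generated by $e$ lies in $z_e\M(G)=B(\HH_e)$, consists of compact operators, and acts irreducibly. So it is the algebra of all compact operators on $\HH_e$, and $\pi_e$ is open. This ideal contains every $f\sim_Ge$. If moreover $f\in\M(H)$, then $f=E_H(f)\in\A(H)$.
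\end{proof}

The next lemma is a form of Tomiyama's theorem \cite{Tom} on expected subalgebras of atomic algebras. Write $a_H$ for the supremum of the minimal projections of $\M(H)$. It is central in $\M(H)$.

\begin{lemma}\label{atomic}
Let $e$ be a minimal projection of $\M(G)$ and $H$ an open subgroup. Then $e\leq a_H$. In particular, $fe\neq0$ for some minimal projection $f$ of $\M(H)$.
\end{lemma}
\begin{proof}
Put $z=1-a_H$, and choose a maximal abelian $*$-subalgebra $D$ of $z\M(H)$ containing $zE_H(e)$. A minimal projection of $D$ would be minimal in $\M(H)$, so $D$ has none. Let $\varphi$ be the normal state with $exe=\varphi(x)e$. Given $\epsilon>0$, we can write $z=\sum_i f_i$ as a finite sum of orthogonal projections $f_i\in D$ with $\varphi(f_i)\leq\epsilon$. Then $\|f_ief_i\|=\varphi(f_i)$, so $\|\sum_if_ief_i\|\leq\epsilon$. On the other hand,
\[E_H\Big(\sum_if_ief_i\Big)=\sum_if_iE_H(e)f_i=zE_H(e).\]
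Therefore $E_H(zez)=zE_H(e)=0$, and $ze=0$ by faithfulness.
\end{proof}

\subsection{Open normal subgroups}
The following is Mackey's normal subgroup analysis for discrete series; compare \cite{KL}. We give a proof, since we make no type I or unimodularity assumption.

\begin{proposition}\label{normal}
Let $N$ be an open normal subgroup of $G$ and $e$ a minimal projection of $\M(G)$. Let $f$ be a minimal projection of $\M(N)$ with $e\precsim_Gf$, which exists by Lemma \ref{atomic}. Let $c$ be the central support of $f$ in $\M(N)$, and let $H$ be the stabilizer of $c$ under conjugation by $G$. Then
\[c\M(G)c=c\M(H)\qquad\text{and}\qquad[H:N]<\infty.\]
In particular, $e$ is equivalent to a projection in $c\M(H)$.
\end{proposition}
\begin{proof}
The conjugates of $c$ are minimal central projections of $\M(N)$, so any two are equal or orthogonal. Thus $c\lambda(g)c=0$ for $g\notin H$, and $c$ is central in $\M(H)$. This gives the first equality and the last assertion.

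Consider the algebra $\mathcal B=f\M(H)f=f\M(G)f$. It contains a minimal projection $e'\sim_Ge$. The formula $E_N(x)=t(x)f$ defines a faithful normal state $t$ on $\mathcal B$.

For $h\in H$, both $f$ and $\lambda(h)f\lambda(h)^*$ are minimal projections of the type I factor $c\M(N)$. Choose a partial isometry $w_h\in\M(N)$ from the second to the first, and put $u_h=w_h\lambda(h)$. Then $u_h$ is a unitary of $\mathcal B$, and
\[f\M(N)\lambda(h)f=\C u_h.\]
These lines depend only on $hN$, they multiply as the cosets do, and they span a weakly dense subalgebra of $\mathcal B$. Moreover $t(u_h)=0$ for $h\notin N$. It follows that $t(u_hu_{h'})=t(u_{h'}u_h)$ for all $h,h'$, so $t$ is a trace. It also follows that the $u_h$, for $h$ in a set of representatives of $H/N$, are orthonormal for $t$.

Since $t$ is a finite trace, the central support of $e'$ in $\mathcal B$ cuts out a matrix algebra $M_k(\C)$ with $k<\infty$. Let $m_{ij}$ be matrix units with $m_{11}=e'$, and let $(u_h)_{ij}$ be the entries of the image of $u_h$. We have $t(m_{1j}^*u_h)=t(e')(u_h)_{1j}$ and $t(m_{1j}^*m_{1j})=t(e')$. Bessel's inequality gives
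\[\sum_{h\in H/N}|(u_h)_{1j}|^2\leq\frac1{t(e')}.\]
The first row of a unitary matrix has norm one. Summing over $j$, we obtain $[H:N]\leq k/t(e')$.
\end{proof}

\section{An induction principle for elementary groups}\label{elementary}

For a totally disconnected locally compact group $L$, let $\Res(L)$ be the intersection of its open normal subgroups. We use the following two facts.
\begin{enumerate}[label=(E\arabic*)]
\item Closed subgroups of elementary groups are elementary. Each elementary group $L$ has an ordinal $\xi(L)$, its decomposition rank, and $\xi(\Res(O))<\xi(L)$ whenever $L\neq\{1\}$ and $O$ is a compactly generated open subgroup of $L$ \cite[Theorem 1.3 and Section 4]{Wes}.
\item If $L$ is compactly generated and $\Res(L)=\{1\}$, then $L$ has a compact open normal subgroup \cite[Corollary 4.1]{CM}.
\end{enumerate}
The next proposition is a reformulation of known properties of the decomposition rank; see also \cite{RW}.

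\begin{proposition}\label{principle}
Let $R$ be a closed normal subgroup of $G$ with $G/R$ elementary. Let $\PP$ be a set of open subgroups of $G$ containing $R$, with the following properties.
\begin{enumerate}[label=(I\arabic*),start=0]
\item $\K\subset\PP$.
\item If $G_1\subset G_2\subset\cdots$ lie in $\PP$, then so does their union.
\item Let $G'$ be an open subgroup and let $N\supset R$ be an open normal subgroup of $G'$. If every $H$ with $N\subset H\subset G'$ and $[H:N]<\infty$ lies in $\PP$, then $G'\in\PP$.
\end{enumerate}
Then $G\in\PP$.
\end{proposition}
\begin{proof}
We may assume that $R=\{1\}$. We prove the following by induction on $\xi(L)$: if $Q$ is an open subgroup of $G$ and $L$ is a closed cocompact normal subgroup of $Q$, then $Q\in\PP$. Taking $L=Q=G$ then gives the proposition.

If $L=\{1\}$, then $Q$ is compact and (I0) applies. Suppose $L\neq\{1\}$. By (I1), it is enough to show that every compactly generated open subgroup $O$ of $Q$ lies in $\PP$. The subgroup $L\cap O$ is closed, normal and cocompact in $O$, so it is compactly generated. It is also open in $L$. Hence $L_1=\Res(L\cap O)$ is a closed normal subgroup of $O$ with $\xi(L_1)<\xi(L)$.

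\begin{claim}
The group $\bar O=O/L_1$ has a compact open normal subgroup.
\end{claim}
By (E2), the group $\bar L=(L\cap O)/L_1$ has a compact open normal subgroup $W$. The normalizer of $W$ in $\bar O$ is open and contains $\bar L$, so it has finite index. Replacing $W$ by the intersection of its conjugates, we may assume that $W$ is normal in $\bar O$. After dividing by the compact group $W$, we may assume that $\bar L$ is discrete, hence finitely generated. Each element of $\bar L$ then has an open centralizer, so some compact open subgroup $U$ of $\bar O$ centralizes $\bar L$. The normalizer of $U$ contains $U\bar L$ and so has finite index. The intersection of the conjugates of $U$ is the required subgroup.

Let $N\subset O$ be the preimage of this subgroup. If $N\subset H\subset O$ and $[H:N]<\infty$, then $L_1$ is a closed cocompact normal subgroup of $H$, so $H\in\PP$ by induction. Now (I2) gives $O\in\PP$.
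\end{proof}

When we verify (I1) or (I2) below, we rename as $G$ the open subgroup that is to be shown to lie in $\PP$.

\section{A description of the open points of the reduced dual}\label{description}

\subsection{Existence and uniqueness of inducing pairs}
Assume that $G/R$ is elementary. By Lemmas \ref{induction} and \ref{open}, an inducing pair is represented by a pair $(K,f)$, where $K\in\K$ and $f\in\A(K)$ is a projection which is minimal in $\M(G)$. The projection $f$ is determined up to $\sim_K$. The relation $\approx$ is generated by conjugation and by $(K,f)\approx(K',f)$ for $K\subset K'$. The same lemmas show that the map in Theorem \ref{main} is well defined. Its bijectivity is the following statement.

\begin{theorem}\label{open points}
\begin{enumerate}[label=(\arabic*)]
\item Every minimal projection $e$ of $\M(G)$ which lies in $\A(G)$ is equivalent to a projection in $\A(K)$ for some $K\in\K$.
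\item If $(K_1,f_1)$ and $(K_2,f_2)$ are inducing pairs with $f_1\sim_Gf_2$, then $(K_1,f_1)\approx(K_2,f_2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\PP$ be the set of open subgroups containing $R$ for which both statements hold. We check the conditions of Proposition \ref{principle}. Note first that if $G'\subset G$ is open and an inducing pair for $G$ lies in $G'$, then every inducing pair for $G'$ which is equivalent to it is again an inducing pair for $G$. Indeed, the two projections are equivalent in $\M(G')$. So statement (2) for $G'$ yields equivalences of pairs for $G$.

\emph{Condition (I0).} If $G/R$ is compact, then (1) is trivial. In (2), both pairs are equivalent to $(G,f_1)$.

\emph{Condition (I1).} Let $G=\bigcup_n G_n$ with $G_n\in\PP$. The union of the algebras $\A(G_n)$ is norm dense in $\A(G)$. By functional calculus there is a projection $e'$ in some $\A(G_n)$ with $\|e-e'\|<1$, and then $e'\sim_Ge$. It is minimal in $\M(G_n)$, so (1) follows from the statement for $G_n$.

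For (2), use \eqref{subequivalence} to choose $g\in G$ with $f_1\lambda(g)f_2\neq0$. Since $K_1/R$ and $K_2/R$ are compact, some $G_n$ contains $K_1$, $K_2$ and $g$. Then $f_1\sim_{G_n}f_2$, and the statement for $G_n$ applies.

\emph{Condition (I2).} Let $N\supset R$ be open and normal in $G$, and assume that every subgroup containing $N$ with finite index lies in $\PP$. By Proposition \ref{normal}, $e$ is equivalent to a projection $e'\in\M(H)$ for one such subgroup $H$. Lemma \ref{open} gives $e'\in\A(H)$, and (1) follows from the statement for $H$.

For (2), observe that $[K_iN:N]<\infty$ for $i=1,2$. Apply Proposition \ref{normal} to the group $K_iN$ and the projection $f_i$. We obtain a minimal central projection $c_i$ of $\M(N)$, with stabilizer $S_i$ in $K_iN$, and a projection
\[f_i'\in c_i\M(S_i)\quad\text{with}\quad f'_i\sim_{K_iN}f_i.\]
By Lemma \ref{open} and statement (1) for $S_i$, we may assume that $f_i'\in\A(K_i')$ for some $K'_i\in\K$ contained in $S_i$. This change preserves the condition $f_i'\leq c_i$, because $c_i$ is central in $\M(S_i)$. Statement (2) for $K_iN$ gives
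\[(K_i,f_i)\approx(K_i',f_i').\]

Since $f_1'\sim_Gf_2'$, there is $g\in G$ with $f_1'\lambda(g)f_2'\neq0$. Conjugating $(K_2',f_2')$ and $c_2$ by $g$, we may assume that $f_1'f_2'\neq0$. Then $c_1c_2\neq0$, so $c_1=c_2$. Let $H$ be the stabilizer of $c_1$ in $G$. It contains $K_1'$ and $K_2'$, and $[H:N]<\infty$ by Proposition \ref{normal} applied to $G$ and $f_1$. From $f_1'f_2'\neq0$ we get $f_1'\sim_Hf_2'$. Statement (2) for $H$ now gives $(K_1',f_1')\approx(K_2',f_2')$.
\end{proof}

\subsection{Cuspidal representations}\label{cuspidal}
Let $G$ be totally disconnected, let $Z$ be a closed central subgroup, and let $\omega$ be a unitary character of $Z$. Let $\T$ be the circle group, and put
\begin{equation}\label{tilde}
\tilde G=(G\times\T)/\{(z,\omega(z)^{-1})\mid z\in Z\}.
\end{equation}
Then $\tilde G/\T=G/Z$. Unitary representations of $G$ on which $Z$ acts by $\omega$ are the same as those of $\tilde G$ on which $\T$ acts by the identity character. Compact open subgroups of $\tilde G$ correspond to open subgroups $K\supset Z$ of $G$ with $K/Z$ compact, and this correspondence is compatible with induction. Conditions modulo $Z$ on a matrix coefficient become the corresponding absolute conditions on $\tilde G$.

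\begin{proof}[Proof of Theorem \ref{main2}]
Assume (i). A diagonal coefficient of a vector in the inducing space is supported on $K$, which gives (ii). Clearly (ii) implies (iii).

Assume (iii). Let $\omega$ be the character by which $Z$ acts, and regard $\pi$ as a representation of the unimodular group $\tilde G$. It has a non-zero coefficient $\phi\in L^1(\tilde G)$. As $\phi$ is bounded, it lies in $L^2(\tilde G)$, so $\pi=\pi_e$ is a discrete series. By the Schur orthogonality relations \cite[Section 14]{Dix}, the element $x=\lambda(\bar\phi)$ of $\A(\tilde G)$ is a rank one operator in $z_e\M(\tilde G)$. So $x^*x$ is a non-zero multiple of a minimal projection equivalent to $e$, and $\pi$ is an open point by Lemma \ref{open}. Theorem \ref{main} for $\tilde G$ and $R=\T$ gives (i).

For $Z=\{1\}$, the last assertion is Theorem \ref{main} with $R=\{1\}$.
\end{proof}

\begin{remark}
In the setting of Theorem \ref{main2}, let $V$ be an irreducible smooth complex representation on which $Z$ acts by a unitary character, and whose smooth coefficients have compact support modulo $Z$. Such a representation is admissible and unitarizable, so it is the space of smooth vectors of an irreducible unitary representation $\pi$. By the theorem, $\pi=\Ind_K^G\sigma$ with $\sigma$ finite-dimensional. The algebraic compact induction $\text{c-}\!\Ind_K^G\sigma$ is a non-zero subrepresentation of $V$, and is therefore equal to $V$.
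\end{remark}

\begin{remark}
Suppose that $Z=\{1\}$ and that $\pi=\Ind_K^G\sigma$ is irreducible. Let $e_\sigma$ be the central idempotent of $K$ attached to $\sigma$. By Lemma \ref{induction}, it is a sum of $\dim\sigma$ minimal projections attached to $\pi$, so it acts in $\pi$ as the projection onto the inducing space. Hence the central projection of $\pi$ is
\[\sum_{g\in G/K}\lambda(g)e_\sigma\lambda(g)^{-1}.\]
For a compact open subgroup $U$ we have $\dim\pi^U\leq(d(\pi)\mu(U))^{-1}$, so only finitely many terms survive convolution with a given test function. Thus Theorems \ref{main} and \ref{main2} parametrize, and give a formula for, the idempotents of the Bernstein center attached to cuspidal representations.
\end{remark}

\section{Formal degrees}\label{degrees}

Let $G$ be unimodular. Let $\tau$ be the Plancherel trace on $\M(G)$, and put $\|x\|_2=\tau(x^*x)^{1/2}$. For an open subgroup $H$, the restriction of $\tau$ to $\M(H)$ is the Plancherel trace of $H$, and $\tau\circ E_H=\tau$. Under the identification $L^2(\M(G),\tau)=L^2(G)$, the expectation $E_H$ becomes the orthogonal projection onto $L^2(H)$. For a minimal projection $e$ we have $d(\pi_e)=\tau(e)<\infty$.

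\subsection{Approximation by compactly induced representations}

\begin{lemma}\label{approximation}
Let $G=\bigcup_n G_n$ be an increasing union of open subgroups, and let $e$ be a minimal projection of $\M(G)$. There are minimal projections $e_n$ of $\M(G_n)$ such that $\|e_n-e\|_2\to0$. In particular, $\tau(e_n)\to\tau(e)$, and $e\precsim_Ge_n$ for large $n$.
\end{lemma}
\begin{proof}
Put $d=\tau(e)$, $x=E_{G_n}(e)$ and $s_n=\|x\|_2^2/d$. Then $x\geq0$, $\tau(x)=d$, and $s_n\to1$ as $n\to\infty$.

By Lemma \ref{atomic}, $x$ lies in $a_{G_n}\M(G_n)$, which is a direct sum of type I factors. As $x$ has finite trace, we can write $x=\sum_jt_jf_j$, where $t_j>0$ and the $f_j$ are orthogonal minimal projections of $\M(G_n)$. Put
\[w_j=\tau(f_je)=\tau(f_jx)=t_j\tau(f_j).\]
Then $\sum_jw_j=d$ and $\sum_jt_jw_j=s_nd$. So $t_j\geq s_n$ for some $j$, and we take $e_n=f_j$.

From $w_j\leq d$ we get $\tau(e_n)\leq d/s_n$. From $w_j>0$ we get $e\precsim_Ge_n$, hence $\tau(e_n)\geq d$ and $w_j\geq s_nd$. Therefore
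\[\|e_n-e\|_2^2=\tau(e_n)+d-2w_j\leq d\,(s_n^{-1}+1-2s_n),\]
which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Write $\pi=\pi_e$, and let $\sigma$ correspond to a minimal projection $f$ of $\M(K)$. By \eqref{subequivalence}, $\sigma$ is contained in $\pi|_K$ if and only if $e\precsim_Gf$. In that case $d(\pi)\leq d(\sigma)$, with equality if and only if $e\sim_Gf$. By Lemma \ref{induction}, the last condition means that $\pi\cong\Ind_K^G\sigma$.

It remains to find, for each $\epsilon>0$, a subgroup $K\in\K$ and a minimal projection $f$ of $\M(K)$ with
\[e\precsim_Gf\qquad\text{and}\qquad\tau(f)<\tau(e)+\epsilon.\]
Let $\PP$ be the set of open subgroups containing $R$ for which this is possible for all $e$ and $\epsilon$. Condition (I0) is trivial. For (I1), choose $n$ in Lemma \ref{approximation} with $e\precsim_Ge_n$ and $\tau(e_n)<\tau(e)+\epsilon/2$, and apply the statement for $G_n$ to $e_n$ and $\epsilon/2$. For (I2), Proposition \ref{normal} replaces $e$ by an equivalent projection in $\M(H)$ with $[H:N]<\infty$, and the statement for $H$ applies. We conclude by Proposition \ref{principle}.
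\end{proof}

\subsection{A gap between formal degrees}

\begin{theorem}\label{gap}
Let $R$ be compact and $G/R$ elementary, and assume that $\mu(K)\leq B$ for all $K\in\K$. Let $G'\supset R$ be an open subgroup. Let $e$ and $f$ be minimal projections of $\M(G)$ and $\M(G')$ respectively, with $e\precsim_Gf$. Then
\[\tau(f)-\tau(e)\in\Sigma:=\{0\}\cup[1/B,\infty).\]
\end{theorem}
\begin{proof}
The set $\Sigma$ is closed, and it is stable under addition. Let $\PP$ be the set of open subgroups containing $R$ for which the theorem holds. We are free to replace $e$ and $f$ by equivalent projections in $\M(G)$ and $\M(G')$, so we may assume that $e\leq f$.

\emph{Condition (I0).} Here $G$ is compact, and every non-zero projection of $\M(G)$ has trace at least $1/\mu(G)\geq1/B$. Apply this to $f-e$.

\emph{Condition (I1).} Let $G=\bigcup_nG_n$ with $G_n\in\PP$. Lemma \ref{approximation}, applied to $G$ and to $G'$, gives minimal projections $e_n$ of $\M(G_n)$ and $f_n$ of $\M(G'\cap G_n)$ which converge in $L^2$ to $e$ and $f$. Then $\tau(f_ne_n)\to\tau(e)>0$, so $e_n\precsim_{G_n}f_n$ for large $n$. Hence $\tau(f_n)-\tau(e_n)\in\Sigma$, and we pass to the limit.

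\emph{Condition (I2).} Let $N\supset R$ be open and normal in $G$, and assume that every subgroup containing $N$ with finite index lies in $\PP$. By Proposition \ref{normal} for $N\cap G'$ in $G'$, we may assume that $f\in\M(G_1)$, where $G_1\subset G'$ contains $N\cap G'$ with finite index. We again arrange that $e\leq f$. The group $G_2=G_1N$ contains $N$ with finite index, so $G_2\in\PP$.

By Lemma \ref{atomic} we have $e\leq fa_{G_2}$, and $fa_{G_2}$ is a sum of minimal projections of $\M(G_2)$. One of these, say $f'$, satisfies $f'e\neq0$. Thus $e\precsim_Gf'\leq f$, and the statement for $G_2$ gives
\begin{equation}\label{first step}
\tau(f)-\tau(f')\in\Sigma.
\end{equation}

Choose a minimal projection $f_0$ of $\M(N)$ with $f'\precsim_{G_2}f_0$. Let $c$ be its central support in $\M(N)$, and let $H$ be the stabilizer of $c$ in $G$. We use Proposition \ref{normal} twice. Applied to $G_2$, it shows that $f'$ is equivalent to a minimal projection $f''$ of $\M(H\cap G_2)$ with $f''\leq c$. Applied to $G$, where $e\precsim_Gf_0$, it shows that $H\in\PP$ and that $c\M(G)c=c\M(H)$.

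Now $e$ is equivalent to a projection $e'\leq f''$. As $e'\leq c$, it is a minimal projection of $\M(H)$. The statement for $H$ gives
\[\tau(f')-\tau(e)=\tau(f'')-\tau(e')\in\Sigma.\]
Adding this to \eqref{first step} verifies (I2), and Proposition \ref{principle} completes the proof.
\end{proof}

\subsection{Groups whose discrete series are compactly induced}
In case (b) below we use that irreducible representations of pro-$p$ groups have $p$-power degree; compare the unipotent case in \cite{AR}.

\begin{proof}[Proof of Theorem \ref{main4}]
We pass to the group $\tilde G$ of \eqref{tilde}, with $R=\T$. The given representation becomes a discrete series $\pi$ of $\tilde G$.

We first reduce to the unimodular case. The kernel $N$ of the modular function contains every compact subgroup, so it is an open normal subgroup containing $\T$. It is unimodular, and $\tilde G/N$ is torsion-free. By Proposition \ref{normal} and Lemma \ref{induction}, $\pi$ is induced from a discrete series of $N$. The hypotheses pass to $N$, so we may assume that $\tilde G$ is unimodular. It is then enough to show that the infimum in Theorem \ref{main3} is attained.

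In case (a), let $B$ bound the measures of the compact open subgroups of $\tilde G$. By Theorem \ref{main3} there is a pair $(K,\sigma)$ occurring in $\pi$ with $d(\sigma)<d(\pi)+1/B$. Theorem \ref{gap} forces $d(\sigma)=d(\pi)$.

In case (b), let $K$ be a compact open subgroup of $\tilde G$. Choose an open normal subgroup $P$ of $K$, of index at most $M$, with $P/\T$ pro-$p$. An irreducible representation $\sigma$ of $K$ restricts to $P$ as a sum of at most $M$ irreducible representations, all of the same dimension. Each of them gives an irreducible projective representation of a finite $p$-group, so that dimension is a power of $p$. For any two such groups $P$ and $P_0$, the ratio $\mu(P)/\mu(P_0)$ is a power of $p$. Fixing $P_0$, we find that
\[d(\sigma)\in\Big\{\frac{a\,p^k}{b\,\mu(P_0)}\ \Big|\ k\in\Z,\ a,b\in\{1,\dots,M\}\Big\}.\]
This set is closed and discrete in $(0,\infty)$. Since $d(\pi)>0$, the infimum is attained.

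Finally, let $G$ be a closed solvable subgroup of $\GL_n(F)$ with center $Z$. The group $G/Z$ is solvable, hence elementary. Conjugation on the $F$-span of $G$ in $M_n(F)$ gives a continuous injection $G/Z\to\GL_m(F)$ for some $m$. A compact subgroup of $\GL_m(F)$ stabilizes a lattice. The kernel of its action on the reduction of that lattice is an open normal pro-$p$ subgroup of index at most $|\GL_m(\F_q)|$, where $\F_q$ is the residue field and $p$ its characteristic. So (b) holds.
\end{proof}

\section{Discrete series which are not compactly induced}\label{examples}

\subsection{Restricted products}
Let $G_n$ be a sequence of totally disconnected groups with compact open subgroups $U_n$. Let $\pi_n$ be an irreducible unitary representation of $G_n$ with a $U_n$-fixed unit vector $v_n$. The restricted tensor product $\pi=\bigotimes'(\pi_n,v_n)$ is an irreducible representation of the restricted product $\prod'(G_n,U_n)$. The diagonal coefficient of $\otimes_n v_n$ is the product of those of the $v_n$. See \cite{Bla} for the regular representation of such groups.

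\begin{lemma}\label{factor}
Let $P$ be an open subgroup of $G_m$, and let $G''$ be the restricted product of the $G_n$ with $n\neq m$. If $\pi$ is induced from an open subgroup of $P\times G''$, then $\pi_m$ is induced from $P$.
\end{lemma}
\begin{proof}
By induction in stages, $\pi$ is induced from $P\times G''$. So there is a closed $(P\times G'')$-stable subspace whose translates, indexed by $G_m/P$, give an orthogonal decomposition of $\pi$. Write $\pi=\pi_m\otimes\pi''$. Since $\pi''$ is irreducible, this subspace has the form $W\otimes\pi''$. Then $W$ is $P$-stable, and its translates give an orthogonal decomposition of $\pi_m$.
\end{proof}

\begin{example}[Fell, see \cite{Bag}]\label{Fell}
Let $S$ be an infinite set of odd primes with $\sum_{\ell\in S}1/\ell<\infty$. For $\ell\in S$, let $G_\ell=\F_\ell\rtimes\F_\ell^\times$ and $U_\ell=\F_\ell^\times$, and let $\pi_\ell$ be the irreducible representation of $G_\ell$ of dimension $\ell-1$. It has a $U_\ell$-fixed vector, and its formal degree is $1-1/\ell$ when $U_\ell$ has measure one. So $\pi$ is a discrete series of the metabelian group $\prod'(G_\ell,U_\ell)$, of formal degree $\prod_\ell(1-1/\ell)$.

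A compact subgroup projects into $U_\ell$ for almost all $\ell$, and $\pi_\ell$ is not induced from $U_\ell$. By Lemma \ref{factor}, $\pi$ is not induced from a compact open subgroup.
\end{example}

\begin{remark}
If there are infinitely many Fermat primes, we can take them as $S$, and the group in Example \ref{Fell} then has an open pro-$2$ subgroup. So one cannot weaken hypothesis (b) of Theorem \ref{main4} to the existence of an open pro-$p$ subgroup without proving that there are only finitely many Fermat primes.
\end{remark}

\subsection{Open locally elliptic subgroups}

\begin{proof}[Proof of Theorem \ref{main5}]
We first construct the factors. For $n\geq3$, let $A$ be the symmetric group on $n$ letters, let $B\subset A$ be the stabilizer of a letter, and let $\langle s\rangle$ be a group of order two. Put
\[\Gamma_n=A*_B(B\times\langle s\rangle),\qquad X=\Gamma_n/A,\qquad\Omega=\{\pm1\}^X,\qquad G_n=\Omega\rtimes\Gamma_n.\]
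The group $G_n$ is unimodular, and the constant function $z_n=-1\in\Omega$ is central. Normalize the Haar measure by $\mu(\Omega)=1/|B|$.

Let $x\in X$ be the base point, and put $y=sx\neq x$. The group $B$ fixes $x$ and $y$, and $s$ exchanges them. So
\[U_n=\{\omega\in\Omega\mid\omega(x)=\omega(y)=1\}\rtimes(B\times\langle s\rangle)\]
is a compact open subgroup of $G_n$. It does not contain $z_n$, and $\mu(U_n\langle z_n\rangle)=1$.

Let $\sigma$ be the representation of $\Omega A$ in which $\Omega$ acts by the character $\omega\mapsto\omega(x)$ and $A$ acts by its standard irreducible representation of dimension $n-1$. Put $\pi_n=\Ind_{\Omega A}^{G_n}\sigma$. The group $\Omega$ acts on the translates of $\sigma$ by pairwise distinct characters, so $\pi_n$ is irreducible. Since $\mu(\Omega A)=n$, we have
\[d(\pi_n)=\frac{n-1}{n}.\]
The element $z_n$ acts by $-1$. If $w\in\sigma$ is a $B$-fixed unit vector, then $v_n=(w+sw)/\sqrt2$ is a $U_n$-fixed unit vector.

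Now let $n$ run over $4,8,16,\dots$, and put $G^\sharp=\prod'(G_n,U_n)$ and $\pi=\bigotimes'(\pi_n,v_n)$. The central subgroup $Z=\bigoplus_n\langle z_n\rangle$ meets $\prod_n U_n$ trivially, so it is discrete. Let $Z_0\subset Z$ be the subgroup of index two which acts trivially in $\pi$, and put $G=G^\sharp/Z_0$. This group is an increasing union of open subgroups, each of which has a compact open normal subgroup. So $G$ is elementary and unimodular.

\begin{claim}
The representation $\pi$ is a discrete series of $G$.
\end{claim}
Give $G_n/\langle z_n\rangle$ the push-forward of $\mu$. The image of $U_n$ then has measure one. With respect to the product measure on $G^\sharp/Z$, the square of the absolute value of the diagonal coefficient of $\otimes_n v_n$ has integral
\[\prod_nd(\pi_n)^{-1}=\prod_n\frac n{n-1}<\infty.\]
As $Z/Z_0$ is finite, the claim follows.

\begin{claim}
Let $H$ be an open locally elliptic subgroup of $G$. For large $m$, the image of $H$ in $\Gamma_m$ is $B\times\langle s\rangle$.
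\end{claim}
The projection $G^\sharp\to\Gamma_m$ kills $Z$, so it is defined on $G$. The preimage of $H$ in $G^\sharp$ is open, so it contains $U_m$ for large $m$. The image of $H$ in $\Gamma_m$ is then a locally finite group containing $B\times\langle s\rangle$. Edge stabilizers in the Bass--Serre tree of $\Gamma_m$ have order $|B|$, so $B\times\langle s\rangle$ fixes no edge and exactly one vertex. Every finite subgroup of $\Gamma_m$ fixes a vertex. Hence $B\times\langle s\rangle$ is a maximal finite subgroup, and the claim follows.

Suppose that $\pi$ is induced from such a subgroup $H$, and choose $m$ as in the claim. By Lemma \ref{factor}, $\pi_m$ is induced from the compact group $P=\Omega\rtimes(B\times\langle s\rangle)$. The inducing representation $W$ is irreducible, and $\mu(P)=2$. So
\[\frac{m-1}m=d(\pi_m)=\frac{\dim W}2,\]
which is impossible for $m\geq3$.
\end{proof}

\end{document}
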